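\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Morse Index and Multiplicity One in Min-max Theory with Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

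\begin{document}

\begin{abstract}
Z.~Wang showed that the width of an $m$-parameter family of hypersurfaces confined to a compact domain is attained by an immersed $C^{1,1}$ hypersurface, which is minimal away from the obstacle and may have multiplicity. We prove that in every dimension the solution can be chosen with Morse index at most $m$. For sweepouts by boundaries, it can also be chosen so that at each point at most one sheet presses on the obstacle. If moreover the ambient dimension is between $3$ and $7$ and the metric is generic, the width is attained by an embedded $C^{1,1}$ boundary of multiplicity one and index at most $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact smooth domain with $\partial M\neq\emptyset$ in a closed, connected, oriented Riemannian manifold $(\tM^{n+1},g)$, $n\geq 2$. We think of $\tM\setminus M$ as an obstacle. In \cite{Wang}, Z.~Wang extended the Almgren--Pitts min-max theory \cite{Pitts,SS} to hypersurfaces confined to $M$.

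The setting is as follows. Let $X$ be a connected cubical complex of dimension $m\geq1$ and $Z$ a nonempty subcomplex, for example $(X,Z)=(I^m,\partial I^m)$. Fix an $\bfF$-continuous map $\Phi_0$ from $X$ to the space $\cZ_n(M)$ of integral cycles supported in $M$. Let $\Pi$ be the set of sequences of $\bfF$-continuous maps $\Phi_i:X\to\cZ_n(M)$ which converge to $\Phi_0$ uniformly on $Z$. Put
\[
L:=\mathbf L(\Pi)=\inf_{\{\Phi_i\}\in\Pi}\limsup_{i\to\infty}\max_{x\in X}\bfM(\Phi_i(x)),\qquad L_Z:=\max_{x\in Z}\bfM(\Phi_0(x)).
\]
The main theorem of \cite{Wang} says that if $L>L_Z$, then $L$ is the mass of a \textbf{constrained embedded minimal hypersurface} $V$. In $\Int M$, such a $V$ is a minimal hypersurface with integer multiplicities, embedded outside a set of dimension at most $n-7$. Near $\partial M$ it is a sum of ordered $C^{1,1}$ graphs whose mean curvature vectors point out of $M$. The theorem gives no bound on the Morse index, and it allows any number of sheets to lie on the obstacle.

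\medskip
\textbf{Question:} Is the width attained by an \textit{embedded} hypersurface of multiplicity one and index at most $m$?
\medskip

Without an obstacle, the following is known.

\medskip
\noindent\textbf{$\bullet$ Morse index.} The upper bound was proved by Marques--Neves \cite{MN} for $n\leq6$, and by Y.~Li \cite{Li} in all dimensions. The free boundary case is treated in \cite{GLWZ}.

\medskip
\noindent\textbf{$\bullet$ Multiplicity.} For $n\le 6$ and generic metrics, Zhou \cite{Zhou} proved multiplicity one for sweepouts by boundaries, and deduced it for the volume spectrum. His proof uses the prescribed mean curvature theory of \cite{ZZ}. The free boundary case is treated in \cite{SWZ}.

\medskip
These results do not cover solutions that press on an obstacle. Such solutions are only $C^{1,1}$, unique continuation fails for them, and two distinct sheets may share an open piece of $\partial M$.

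Let $\ind(V)$ be the Morse index of the regular part of $\spt V\cap\Int M$ for compactly supported variations. Our first result has the same hypotheses as the theorem of \cite{Wang}.

\begin{Thm}\label{T1}
If $L>L_Z$, there is a constrained embedded minimal hypersurface $V$ with $\|V\|(M)=L$ and $\ind(V)\leq m$.
\end{Thm}

Call $\Phi_0$ a \textbf{sweepout by boundaries} if $\Phi_0(x)=\partial[\Omega_x]$ for an $L^1$-continuous family of Caccioppoli sets $\Omega_x\subset\tM$. In that case $\tM\setminus M=O_+\sqcup O_-$, where $O_\pm$ are unions of components, and every $\Omega_x$ contains $O_+$ and misses $O_-$. Sets with these two properties will be called \textbf{admissible}. Let $H$ be the mean curvature of $\partial M$, positive where its mean curvature vector points out of $M$. Let $\theta_V$ be the density of $V$.

\begin{Thm}\label{T2}
If $\Phi_0$ is a sweepout by boundaries, then $V$ in theorem \ref{T1} can be chosen so that also
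\begin{equation}\label{S}
\theta_V\leq1\qquad\scH^n\text{-a.e. on }\partial M\cap\{H>0\}.
\end{equation}
Consequently, near each point of $\spt V\cap\partial M$ we have $V=|G|+k|\Sigma|$, where $G$ is a $C^{1,1}$ graph over $\partial M$, $k\geq0$, and $\Sigma$ is a smooth minimal graph lying above $G$.
\end{Thm}

Both theorems hold for every $n\geq2$ and every metric. In the setting of Zhou's theorem, the question has a complete answer.

\begin{Thm}\label{T3}
Let $2\leq n\leq6$. There is a residual set of smooth metrics on $\tM$ with the following property. For every sweepout by boundaries with $L>L_Z$, there is an admissible set $\Omega$ such that $\Gamma=\partial\Omega\subset M$ is a closed \textbf{embedded} $C^{1,1}$ hypersurface, and
\begin{enumerate}
\item $\scH^n(\Gamma)=L$;
\item $\Gamma$ is smooth and minimal in $\Int M$, and its mean curvature vector points weakly out of $M$ a.e. on $\Gamma\cap\partial M$;
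\item $\ind(\Gamma)\leq m$.
\end{enumerate}
\end{Thm}

We do not obtain generic multiplicity one for $n\geq7$. To our knowledge it is not known in general there even without an obstacle.

A first ingredient is that the $C^1$ sheets in the structure theorem of \cite{Wang} are always $C^{1,1}$. This answers the question raised after \cite[theorem 3.2]{Wang}, and it allows us to work with varifolds not known to be almost minimizing. Theorem \ref{T1} then follows from a variant of the deformation theorems in \cite{MN,Li}. Theorem \ref{T2} rests on a first order deformation: if several sheets lie on the obstacle, pushing them into it and cutting off what has entered lowers the area. For theorem \ref{T3} we show that, generically, no sheet of a solution touches $\partial M$ while being minimal near the touching point. This plays the role of White's transversality theorem \cite{White19}, which concerns smooth solutions. We then replace the obstacle by a penalization to which Zhou's theory applies.

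\subsection*{Organization of the paper.} Section \ref{Pre} fixes notation and states the results we quote. Section \ref{Str} describes solutions near $\partial M$. Theorems \ref{T1} and \ref{T2} are proved in section \ref{Def}. Section \ref{Gen} treats generic metrics, and section \ref{Mult} proves theorem \ref{T3}. The $C^{1,1}$ estimate is in the appendix.

\section{Preliminaries}\label{Pre}

\subsection{Notations}
Let $t$ be the signed distance to $\partial M$, positive in $M$. Fix $r_0$ so that Fermi coordinates $(y,t)$ are defined for $|t|<2r_0$. Put $\nu=\nabla t$, $H=\dv\nu$ and $H_+=\max\{H,0\}$. Other functions on $\partial M$ are extended to be independent of $t$. The mean curvature of a hypersurface with respect to a unit normal is the divergence of that normal. Fix a cutoff $0\le\chi_0\le1$ supported in $(-r_0,r_0)$ and equal to $1$ near $0$, and set
\[
Y:=\chi_0(t)\nu,\qquad\kappa:=(\dv Y)_+ .
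\]
Then $\kappa$ is Lipschitz and equals $H_+$ on $\partial M$. In any collar coordinates, the minimal surface equation for graphs over $\partial M$ can be written as
\begin{equation}\label{MSE}
a^{ij}(y,u,Du)D_{ij}u=b(y,u,Du),\qquad b(y,0,0)=H(y),
\end{equation}
with smooth coefficients and $(a^{ij})>0$.

We write $P(\Omega)$ for perimeter and $|\Omega|$ for volume. The varifold of a cycle or hypersurface $T$ is $|T|$, and $A_{s,r}(p)$ is an open geodesic annulus. For cycles, $\bfF$-convergence means flat convergence together with convergence of the masses \cite[2.1]{Pitts}. So a family of sets is $\bfF$-continuous exactly when it is continuous in $L^1$ and its perimeter is continuous. By lower semicontinuity of mass and compactness of $Z$, we have:
\begin{itemize}
\item[$(*)$] If $\Phi_i\to\Phi_0$ in the flat norm and $\bfM(\Phi_i(x))\leq\bfM(\Phi_0(x))+o(1)$, both uniformly on $Z$, then $\Phi_i\to\Phi_0$ in $\bfF$ uniformly on $Z$.
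\end{itemize}

\subsection{Constrained stationary varifolds}
A varifold $V$ supported in $M$ is \textbf{constrained stationary} if $\delta V(\xi)\geq0$ whenever $\langle\xi,\nu\rangle\geq0$ on $\partial M$. We call $V$ \textbf{stable in $U$} if, in $U\cap\Int M$, it is a stable minimal hypersurface with integer multiplicities and singular set of dimension at most $n-7$. A sequence $S=\{\Phi_i\}\in\Pi$ is \textbf{minimizing} if it attains the infimum $L$. Its \textbf{critical set} $\bfC(S)$ is the compact set of all limits $\lim_j|\Phi_{i_j}(x_j)|$, $i_j\to\infty$, of mass $L$. We use two results of \cite{Wang}, numbered as in the arXiv version.

\begin{Thm}[{\cite[theorem 3.2]{Wang}}]\label{W1}
Let $V$ be an integral varifold which is constrained stationary and stable in an open set $U$, and let $y\in U\cap\partial M\cap\spt V$. Then near $y$ we have $V=\sum_{j=1}^q|\graph u_j|$, where $0\leq u_1\leq\dots\leq u_q$ are $C^1$ functions vanishing at $y$, and $u_j$ is a smooth solution of \eqref{MSE} on $\{u_j>0\}$.
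\end{Thm}

\begin{Thm}[{\cite[section 4.2 and remark 4.4]{Wang}}]\label{W2}
Suppose $L>L_Z$. There is $N=N(X)$ such that the critical set of every minimizing sequence contains an integral, constrained stationary $V$ with the following property.
\begin{itemize}
\item[(A)] For all $p\in M$ and all annuli $A_{s_j,r_j}(p)$, $1\leq j\leq N$, with $r_j>s_j>4r_{j+1}$ and $r_1$ less than the injectivity radius, $V$ is stable in at least one of them.
\end{itemize}
\end{Thm}

In \cite{Wang}, $V$ is found in the critical set of a pulled tight sequence, which is contained in that of the given sequence. We denote by $\cK$ the set of all integral, constrained stationary varifolds of mass $L$ with property (A).

\subsection{Prescribed mean curvature}
In this subsection $2\leq n\leq6$. Let $\cA^h(\Omega)=P(\Omega)-\int_\Omega h$. An \textbf{$h$-boundary} is a smooth, closed, almost embedded hypersurface which bounds a set $\Omega$ with multiplicity one and has mean curvature $h$ for the outer normal. \textit{Almost embedded} means that locally it is a union of ordered smooth sheets. It has \textbf{weak index} at most $m$ if the second variation of $\cA^h$ is not negative definite on any $(m+1)$-dimensional space of ambient vector fields.

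Fix an $\bfF$-continuous family of sets parametrized by $X$. Its \textbf{$(X,Z)$-class} consists of the sequences of $\bfF$-continuous families that are joined to it by $L^1$-continuous homotopies which, on $Z$, converge to it uniformly in $\bfF$. Let $L^h$ be the min-max value of $\cA^h$ over this class.

\begin{Thm}[{\cite[sections 1 and 3]{Zhou}}]\label{Z1}
There is an open dense set $\mathcal S(g)=-\mathcal S(g)\subset C^\infty(\tM)$ with the following property. If $h\in\mathcal S(g)$, $\int h\geq0$, and $L^h$ is positive and larger than the values of $\cA^h$ on $Z$, then there is an $h$-boundary $\partial\Omega$ of weak index at most $m$ with $\cA^h(\Omega)=L^h$.
\end{Thm}

\begin{Thm}[{\cite[section 2]{Zhou}}]\label{Z2}
Let $\Sigma_j$ be $h_j$-boundaries with bounded area and weak index at most $m$, and suppose $h_j\to0$ smoothly on an open set $U$. Then a subsequence converges in $U$ to a smooth embedded minimal hypersurface with integer multiplicities. Away from finitely many points, the convergence is smooth and graphical.
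\end{Thm}

In \cite{Zhou} this is stated for $U=\tM$. Its proof uses only the interior curvature estimate for weakly stable hypersurfaces and the removal of isolated singularities, both of which are local.

\section{Structure near the boundary}\label{Str}

\begin{Thm}\label{Reg}
The functions $u_j$ in theorem \ref{W1} are locally $C^{1,1}$. Suppose that $V$ is integral and constrained stationary, and that each $p\in M$ has an $r>0$ such that $V$ is stable in $A_{s,r}(p)$ for all $s\in(0,r)$. Then $V$ is a constrained embedded minimal hypersurface, and
\begin{equation}\label{FV}
\delta V(\xi)=\int_{\partial M}\theta_VH\langle\xi,\nu\rangle\,d\scH^n,\qquad\theta_VH\geq0\ \text{ a.e. on }\partial M.
\end{equation}
\end{Thm}

\begin{proof}
The first assertion is lemma \ref{App}. If $p\in\Int M$, the possible extra singular point $p$ is covered by the regularity theory for stable hypersurfaces \cite{SS,Wic}. If $p\in\partial M$, each compact subset of $B_r(p)\cap\Int M$ lies in some $A_{s,r}(p)$. Hence $V$ is stable in $B_r(p)$, and theorem \ref{W1} applies. We have $Du_j=0$ and $D^2u_j=0$ a.e. on $\{u_j=0\}$, so $\graph u_j$ has mean curvature $H\chi_{\{u_j=0\}}$. Summing over $j$ gives the formula for $\delta V$, and constrained stationarity gives the sign.
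\end{proof}

By \eqref{FV}, for such a $V$ condition \eqref{S} is equivalent to
\begin{equation}\label{S'}
\delta V(\psi Y)\leq\int_{\partial M}H_+\psi\qquad\text{for all }0\leq\psi\in C^\infty(\partial M).
\end{equation}

\begin{Cor}\label{Sheets}
If $V$ in theorem \ref{Reg} satisfies \eqref{S}, then near each point of $\spt V\cap\partial M$ the functions $u_2,\dots,u_q$ are equal, and their graph is smooth and minimal.
\end{Cor}

\begin{proof}
Let $j\geq2$. On $\{u_j=0\}$ we have $\theta_V\geq2$, so $H=0$ a.e. there by \eqref{S} and \eqref{FV}. Thus $\graph u_j$ has zero mean curvature and is smooth. These graphs are ordered and have a common point, so they coincide by the strong maximum principle.
\end{proof}

\begin{Lem}\label{Cpt}
Every $V\in\cK$ satisfies the hypotheses of theorem \ref{Reg}. Both $\cK$ and $\cK^1:=\{V\in\cK:\eqref{S}\text{ holds}\}$ are compact.
\end{Lem}

\begin{proof}
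If the hypothesis failed at $p$, we could choose inductively $N$ annuli violating (A). Let $V_i\in\cK$ converge to $V$. By \eqref{FV} the $V_i$ have uniformly bounded mean curvature, so $V$ is integral by \cite{Allard}. Constrained stationarity, the mass, and \eqref{S'} pass to the limit. Given $N$ annuli as in (A), infinitely many $V_i$ are stable in the same one. Then so is $V$, by the compactness theorem of \cite{SS}.
\end{proof}

\section{Deformations of sweepouts}\label{Def}

In this section $L>L_Z$. After discarding finitely many terms of our sequences, all varifolds have mass at most $L+1$. Put $L'=(L+L_Z)/2$.

\subsection{The index bound}
The use of concave families of diffeomorphisms comes from \cite{MN}, and the use of a compact class in place of a bumpy metric from \cite{Li}. We take only small steps, so that overlapping deformations do not interfere.

\begin{Lem}\label{Ind}
Let $\cK_0\subset\cK$ be compact, with $\ind(V)\geq m+1$ for all $V\in\cK_0$, and let $S$ be a minimizing sequence. There is a minimizing sequence $S'$ with $\bfC(S')\cap\cK_0=\emptyset$. Its cycles are images of those of $S$ under diffeomorphisms supported in $\Int M$.
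\end{Lem}

\begin{proof}
For $V_0\in\cK_0$, choose $m+1$ vector fields supported in $\Int M$ which span a space where $\delta^2V_0$ is negative definite. For $v\in\RR^{m+1}$, let $F_v$ be the time one flow of their linear combination with coefficients $v$. Put $A_V(v)=\|(F_v)_\sharp V\|(M)$. By continuity there are $\rho,c>0$ such that
\[
D^2A_V(v)\leq-2c\,\mathrm{Id}\quad\text{and}\quad\|V\|(M)>L'\qquad\text{if }\bfF(V,V_0)\leq3\rho,\ |v|\leq\rho.
\]
Cover $\cK_0$ by finitely many open balls with such centers $V_k$ and radii $\rho_k$, $1\leq k\leq J$. Write $F^k$ and $A^k$ for the associated objects, and let $c$ be the least of the constants. Choose $0<\eta\leq\min_k\rho_k$ so that, for $|v|\leq\eta$, each $F^k_v$ moves every varifold by at most $J^{-1}\min_k\rho_k$. Let $0\leq\lambda_k\leq1$ be continuous, equal to $1$ within distance $2\rho_k$ of $V_k$, and equal to $0$ beyond distance $3\rho_k$.

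We modify the $i$-th map of $S$ in $J$ steps. Let $\Psi$ be the map entering step $k$, and put $V_x=|\Psi(x)|$. The map $x\mapsto DA^k_{V_x}(0)\in\RR^{m+1}$ is continuous and $\dim X=m$. So it lies uniformly within $1/i$ of a continuous, nowhere vanishing map $G$. Replace $\Psi(x)$ by $(F^k_{v(x)})_\sharp\Psi(x)$, where
\[
v(x)=-\eta\lambda_k(V_x)\,G(x)/|G(x)|.
\]
The new map is $\bfF$-continuous. For large $i$ it is unchanged on $Z$, where the mass is below $L'$. By Taylor's formula, the mass changes by at most $\eta/i-c\eta^2\lambda_k(V_x)^2$. Hence the resulting sequence $S'$ is minimizing.

Suppose a final varifold lies within $\rho_k$ of $V_k$. Then the one that entered step $k$ lay within $2\rho_k$ of $V_k$, so the final mass is at most $L-c\eta^2+o(1)$. Therefore $\bfC(S')\cap\cK_0=\emptyset$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
If every $V\in\cK$ had index at least $m+1$, lemma \ref{Ind} with $\cK_0=\cK$ would contradict theorem \ref{W2}. So some $V\in\cK$ has index at most $m$. It is a constrained embedded minimal hypersurface by lemma \ref{Cpt} and theorem \ref{Reg}.
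\end{proof}

\subsection{Truncation}
From now on $\Phi_0$ is a sweepout by boundaries. The \textbf{defect} of a set $\Omega\subset\tM$ is
\[
D(\Omega):=(O_+\setminus\Omega)\cup(O_-\cap\Omega).
\]
Removing the defect is not an $\bfF$-continuous operation. It becomes one if we cut along a well chosen hypersurface.

\begin{Lem}\label{Trans}
Let $\{E_x\}_{x\in X}$ be an $\bfF$-continuous family of sets. There are positive $w\in C^1(\partial M)$ of arbitrarily small $C^1$ norm such that $\|\partial E_x\|(\graph w)=0$ for all $x\in X$.
\end{Lem}

\begin{proof}
The function $\beta(w)=\max_x\|\partial E_x\|(\graph w)$ is upper semicontinuous on a small ball of $C^1(\partial M)$. By Baire's theorem, it suffices to show that $\{\beta<\eps\}$ is dense for each $\eps>0$.

Given $w$ and a small $\eta>0$, take a Morse function $\varrho$ on $\partial M$ and put $w_l=w+\eta l^{-1}\sin(l\varrho)$. Then $\|w_l-w\|_{C^1}\leq C\eta$. Suppose that $\|\partial E_{x_l}\|(\graph w_l)\geq\eps$ along a sequence $l\to\infty$ with $x_l\to x$. For a sufficiently small $\gamma>0$ and all large $l$, the part of $\graph w_l$ where $|\cos(l\varrho)\nabla\varrho|<\gamma$ has area less than $\eps/2$. The tangent planes of $\partial^*E_{x_l}$ and $\graph w_l$ agree a.e. on their intersection. So $|\partial E_{x_l}|$ gives mass at least $\eps/2$ to planes based on $\graph w_l$ whose slope differs from $\nabla w$ by at least $\eta\gamma$. In the limit, $|\partial E_x|$ gives positive mass to planes based on $\graph w$ and not tangent to it. This contradicts rectifiability. Hence $\beta(w_l)<\eps$ for large $l$.
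\end{proof}

\begin{Lem}\label{Trunc}
Let $\{E_{i,x}\}_{x\in X}$, $i\geq1$, be $\bfF$-continuous families of sets in $\tM$. There are $\bfF$-continuous families $E^*_{i,x}$ of admissible sets with the following properties.
\begin{enumerate}
\item Uniformly in $x$, as $i\to\infty$,
\[
P(E^*_{i,x})\leq P(E_{i,x})+\int_{D(E_{i,x})}\kappa+o(1),\qquad|E^*_{i,x}\triangle E_{i,x}|\leq|D(E_{i,x})|+o(1).
\]
\item Suppose that along a subsequence $|\partial E_{i,x_i}|\to V$ with $\spt V\subset M$, that $|D(E_{i,x_i})|\to0$, and that $P(E^*_{i,x_i})\to\|V\|(M)$. Then $|\partial E^*_{i,x_i}|\to V$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $w_i\to0$ in $C^1$ from lemma \ref{Trans}. Let $O^i_\pm$ be $O_\pm$ together with the adjacent layer $\{0\leq t<w_i\}$. Put $E^*=(E\cup O^i_+)\setminus O^i_-$ for $E=E_{i,x}$. Since $\|\partial E\|(\partial O^i_+)=0$, \cite[theorem 16.3]{Maggi} gives
\begin{equation}\label{mod}
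P(E\cup O^i_+)+P(E\cap O^i_+)=P(E)+P(O^i_+).
\end{equation}
The right side is continuous in $x$, and both terms on the left are lower semicontinuous. So both are continuous. Next we use $Y$ as a calibration, as is customary in obstacle problems (cf. \cite{BM}):
\[
P(E\cap O^i_+)\geq\int_{O^i_+}\dv Y-\int_{O^i_+\setminus E}\dv Y\geq P(O^i_+)-\int_{O_+\setminus E}\kappa-o(1).
\]
With \eqref{mod}, this gives $P(E\cup O^i_+)\leq P(E)+\int_{O_+\setminus E}\kappa+o(1)$. Applying the same reasoning to the complement of $E\cup O_+^i$ and to $O^i_-$ proves continuity and (1).

For (2), write $|\partial E_{i,x_i}|=V_i^++V_i^-$, where $V_i^-$ is the part inside $O_+^i\cup O_-^i$. Then $|\partial E^*_{i,x_i}|=V_i^++W_i$, where $W_i$ is a part of $\graph w_i$. Pass to subsequential limits $V^\pm$ and $W$. Both $V^-$ and $W$ are supported in $\partial M$, they have the same mass, and $W$ is tangent to $\partial M$. Let $\zeta\geq0$ be smooth. Apply the divergence theorem to $\zeta Y$ on $E^*_{i,x_i}\triangle E_{i,x_i}$, whose volume tends to $0$. This yields
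\[
\int\zeta\,d\|W\|\leq\int\zeta\,|\langle\nu,\nu_T\rangle|\,dV^-(p,T),
\]
where $\nu_T$ is a unit normal of the plane $T$. As the masses agree, $\|W\|=\|V^-\|$ and $V^-$ is tangent to $\partial M$. So $W=V^-$.
\end{proof}

\begin{Lem}\label{Sets}
There is a minimizing sequence consisting of boundaries of admissible sets.
\end{Lem}

\begin{proof}
Let $\{\Phi_i\}$ be minimizing. Homology classes are locally constant in the flat topology, and $X$ is connected. So for large $i$ we have $\Phi_i(x)=\partial([\tM]\llcorner f_{i,x})$ with $f_{i,x}\in BV(\tM;\mathbb Z)$ locally constant on $\tM\setminus M$. Normalize $f_{i,x}$ to agree with $\chi_{\Omega_x}$ on one fixed component of $\tM\setminus M$. By $BV$ compactness, $f_{i,x}$ is $L^1$-continuous in $x$ and tends to $\chi_{\Omega_x}$ uniformly on $Z$. Its values on the other components are integers depending continuously on $x$. So $E_{i,x}=\{f_{i,x}\geq1\}$ is admissible for large $i$. By the coarea formula,
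\[
\bfM(\Phi_i(x))=P(E_{i,x})+\sum_{k\neq1}P(\{f_{i,x}\geq k\}).
\]
Both terms on the right are lower semicontinuous in $x$, hence continuous. By $(*)$, the sequence $\{\partial[E_{i,x}]\}$ belongs to $\Pi$, and it is minimizing.
\end{proof}

\subsection{Multiplicity along the obstacle}

\begin{proof}[Proof of theorem \ref{T2}]
By corollary \ref{Sheets}, it suffices to find $V\in\cK^1$ with $\ind(V)\leq m$. Suppose there is none. Lemmas \ref{Sets} and \ref{Ind} give a minimizing sequence $S_1=\{\partial[E_{i,x}]\}$, with $E_{i,x}$ admissible, such that $\bfC(S_1)\cap\cK^1=\emptyset$.

Every element of the compact set $\cK\cap\bfC(S_1)$ violates \eqref{S'}. So we can cover this set by finitely many open sets $\mathcal U_k$ of varifolds of mass greater than $L'$, and find smooth $\psi_k\geq0$ and $c>0$, such that
\[
\delta V(\psi_kY)\geq\int_{\partial M}H_+\psi_k+2c\qquad\text{for }V\in\mathcal U_k.
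\]
Choose continuous $\lambda_k\geq0$ supported in $\mathcal U_k$, with $\lambda:=\sum\lambda_k\leq1$ and $\lambda>0$ on $\cK\cap\bfC(S_1)$.

For $E=E_{i,x}$ and $V=|\partial E|$, put $\psi=\sum\lambda_k(V)\psi_k$. Let $E'=E'_{i,x}$ be the image of $E$ under the time $s$ flow of $-\psi Y$. Then $D(E')\subset\{-s\psi\leq t<0\}$ for small $s$. Therefore
\[
P(E')+\int_{D(E')}\kappa\leq P(E)-s\,\delta V(\psi Y)+s\int_{\partial M}H_+\psi+Cs^2\lambda(V)^2\leq P(E)-cs\lambda(V),
\]
provided $s>0$ is fixed small enough, independently of $i$ and $x$. Apply lemma \ref{Trunc} to the families $E'_{i,x}$, and call the result $E^*_{i,x}$. On $Z$ we have $E'=E$ for large $i$. So by $(*)$, $S_2=\{\partial[E^*_{i,x}]\}$ is a minimizing sequence in $\Pi$.

Let $V^*=\lim|\partial E^*_{i,x_i}|\in\bfC(S_2)$. The inequality above forces $P(E_{i,x_i})\to L$ and $\lambda(|\partial E_{i,x_i}|)\to0$. Along a subsequence, $|\partial E_{i,x_i}|$ and $|\partial E'_{i,x_i}|$ thus converge to the same $V\in\bfC(S_1)$, with $\lambda(V)=0$. In particular $V\notin\cK$. Also $|D(E'_{i,x_i})|\to0$, so $V^*=V$ by lemma \ref{Trunc} (2). Hence $\bfC(S_2)\cap\cK=\emptyset$, which contradicts theorem \ref{W2}.
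\end{proof}

\section{Generic absence of tangencies}\label{Gen}

Corollary \ref{Sheets} still allows a minimal sheet to touch $\partial M$. We now exclude this for generic metrics. The first condition we impose is
\begin{itemize}
\item[(G1)] $0$ is a regular value of $H|_{\partial M}$.
\end{itemize}
This condition is open. It is dense by Sard's theorem, since a small conformal change can add any small constant to $H|_{\partial M}$.

\begin{Lem}\label{Walls}
A residual set of metrics satisfies (G1) and
\begin{itemize}
\item[(G2)] if $u\geq0$ is a smooth solution of \eqref{MSE} and $u(y_0)=0$, then $y_0$ has arbitrarily small neighborhoods in which $\{u>0\}$ is connected and dense.
\end{itemize}
\end{Lem}

\begin{proof}
Use collar coordinates $(y,z)$, $|z|<3$, chosen independently of the metric. Fix a finite atlas of $\partial M$ which is closed under permuting coordinates. Let $Q=Q'\times I$ be a rational box in a chart, with $y=(y',y_n)$, and let $\Lambda\in\mathbb N$. Denote by $\mathcal B(Q,\Lambda)$ the set of metrics admitting a minimal graph $z=u(y)$ over $Q$ such that
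\[
0\leq u\leq1,\qquad\|u\|_{C^2}\leq\Lambda,\qquad D_{nn}u\geq1/\Lambda,
\]
and such that each $u(y',\cdot)$ has a zero in the closed middle third of $I$. This set is closed, by interior estimates.

We claim that it has empty interior. Fix $g$ and $l\geq2$. Take diffeomorphisms $\Psi_j$ of $\tM$, tending to the identity in $C^l$, which equal $(y,z)\mapsto(y,z+j^{-l-1}\sin jy_1)$ near $\bar Q\times[0,1]$. Then $\Psi_j^*g\to g$ in $C^{l-1}$. Suppose $\Psi_j^*g\in\mathcal B(Q,\Lambda)$ for infinitely many $j$, with graphs $u_j$. Then $\tilde u_j=u_j+j^{-l-1}\sin jy_1$ is $g$-minimal and bounded in $C^2$, hence in $C^\infty_{loc}(Q)$. Moreover $D_{nn}\tilde u_j\geq1/\Lambda$, since $n\geq2$. By the implicit function theorem, the functions
\[
\min_{y_n}\tilde u_j(y',y_n)=j^{-l-1}\sin jy_1
\]
are bounded in $C^{l+2}_{loc}(Q')$, which is false. As $l$ is arbitrary, the claim follows.

Now let $g$ satisfy (G1) and lie in no $\mathcal B(Q,\Lambda)$, and let $u$ be as in (G2). Suppose $D^2u(y_0)=0$. Then $D^3u(y_0)=0$, because $u\geq0$. Equation \eqref{MSE} and its first derivative give $H(y_0)=0$ and $DH(y_0)=0$, contrary to (G1). So after permuting coordinates, $D_{nn}u(y_0)>0$. Near $y_0$, the zero set of $u$ then lies in $\{D_nu=0\}$, which is a smooth graph over $y'$. It has no interior in this graph, since otherwise $g$ would lie in some $\mathcal B(Q,\Lambda)$. This proves (G2).
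\end{proof}

\begin{Def}
A \textbf{tangency} for $g$ is a $C^{1,1}$ immersion $\iota:\Gamma\to M$ of a closed $n$-manifold, together with a point $p\in\iota^{-1}(\partial M)$, such that
\begin{itemize}
\item $\iota$ is injective and minimal on $\iota^{-1}(\Int M)$;
\item $H\circ\iota\geq0$ a.e. on $\iota^{-1}(\partial M)$;
\item $\iota$ is minimal in a neighborhood of $p$.
\end{itemize}
\end{Def}

\begin{Lem}\label{Tang}
The metrics which satisfy (G1) and admit a tangency form a meagre set.
\end{Lem}

Solutions of an obstacle problem do not depend smoothly on the metric, so the Sard--Smale theorem is not available. We show instead that, in a suitable $k$-parameter family of metrics, the bad parameters form a Lipschitz image of a subset of $\RR^{k-1}$.

\begin{proof}
\textbf{Step 1: localization.} Fix a smooth model of $\Gamma$, of which there are countably many, a background metric, and $\Lambda\in\mathbb N$. Consider the triples $(g,\iota,p)$ as in the statement for which $\iota$ has second fundamental form bounded by $\Lambda$ and is minimal on the intrinsic ball of radius $1/\Lambda$ about $p$. With the $C^1$ topology on $\iota$, they form a separable metric space. So it suffices to show that each triple $(g_0,\iota_0,p_0)$ has a neighborhood whose metrics form a nowhere dense set.

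Write $\iota_0$ as the normal graph of a section $u_0$ over a smooth immersion $C^1$-close to it. Put $C_0=\iota_0^{-1}(\partial M)$ and $\Gamma^\circ=\Gamma\setminus C_0$. Near $C_0$ the normal fibres are transverse to $\partial M$. After trivializing the normal bundle there, a section $u$ close to $u_0$ has its graph in $M$ exactly when $u\geq\psi$ near $C_0$, for a fixed smooth function $\psi$. Let $J_g(u)$ be the area of the graph and $J_g'(u)$ the Euler--Lagrange expression. The function $\mu_g:=J'_g(\psi)$ is a positive multiple of $H$. By (G1), $\mu_{g_0}\neq0$ a.e.

There are $\Lambda'$ and a disc $B'\ni p_0$ in $\Gamma$ such that every nearby triple gives a pair $(u,p)$ with
\begin{equation}\label{VI}
\begin{gathered}
\|u\|_{C^{1,1}}\leq\Lambda',\qquad u\geq\psi,\qquad J_g'(u)=\mu_g\chi_{\{u=\psi\}}\geq0,\\
J_g'(u)=0\ \text{ on }B',\qquad u(p)=\psi(p).
\end{gathered}
\end{equation}
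Call a pair satisfying \eqref{VI} an \textit{$\eps$-solution} for $g$ if $\|u-u_0\|_{C^1}\leq\eps$ and $\dist(p,p_0)\leq\eps$. Let $\mathcal G_\eps$ be the set of metrics within $C^\infty$-distance $\eps$ of $g_0$ that have an $\eps$-solution. It is closed, by the Arzel\`a--Ascoli theorem. We shall show that it has empty interior for some $\eps>0$.

\medskip
\textbf{Step 2: a linear statement.} Let $Q=J_{g_0}''(u_0)$. This bilinear form on $H^1$ has continuous coefficients, which are smooth on $\Gamma^\circ\cup B'$, and it satisfies G\aa rding's inequality. Choose a small disc $B\Subset B'$ about $p_0$ such that $Q$ is positive definite on $H^1_0(B)$. We may also require that some $\zeta_0\in C_c^\infty(B')$ is positive on $\bar B$ and solves the equation $Q(\zeta_0,\cdot)=0$ in $B$. Note that $C_0\cap B'$ is a null set, by \eqref{VI} and (G1).

Take linearly independent sections $f_1,f_2,\dots\in C_c^\infty(\Gamma^\circ\setminus\bar B)$ whose span is dense in $L^2(\Gamma^\circ\setminus\bar B)$. Given $k$, put $\ell(\varphi)=(\int f_i\varphi)_{i\leq k}\in\RR^k$, using the area measure of $\iota_0$. For large $k$ we have $\ell(\zeta_0)\neq0$. Consider the pairs $(\varphi,\beta)\in H^1\times\RR^k$ such that
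\begin{itemize}
\item[(a)] $Q(\varphi,\varphi)+\beta\cdot\ell(\varphi)\leq0$;
\item[(b)] $Q(\varphi,\zeta)+\beta\cdot\ell(\zeta)=0$ for all $\zeta\in C_c^\infty(\Gamma^\circ\cup B')$;
\item[(c)] $\varphi=0$ a.e. on $C_0$;
\item[(d)] $\varphi(p_0)=0$.
\end{itemize}
By (b), $\varphi$ is smooth in $B$, so (d) makes sense.

\textbf{Claim:} for large $k$, if such a pair has $\ell(\varphi)=c\,\ell(\zeta_0)$ for some $c\in\RR$, then $(\varphi,\beta)=0$.

Put $v=\varphi-c\zeta_0$. Then $\ell(v)=0$, $v=0$ a.e. on $C_0$, and $Q(v,\cdot)=0$ in $B$. By (d) and interior estimates, $|c|\leq C|v(p_0)|\leq C\|v\|_{L^2}$. By (a) and (b) we have $Q(\varphi,v)\leq0$, that is, $Q(v,v)\leq-cQ(\zeta_0,v)$. G\aa rding's inequality now gives $\|v\|_{H^1}\leq C\|v\|_{L^2}$, with $C$ independent of $k$.

Suppose that $v\neq0$ occurs for arbitrarily large $k$. Normalizing in $L^2$, we obtain a nonzero limit which vanishes a.e. outside $B$ and solves the equation in $B$. This contradicts the positivity of $Q$ on $H^1_0(B)$. Hence $v=0$, $c=0$ and $\varphi=0$. Then (b) gives $\beta=0$, and the claim is proved. Fix such a $k$, and let $\pi$ be the orthogonal projection of $\RR^k$ onto $\ell(\zeta_0)^\perp$.

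\medskip
\textbf{Step 3: a Lipschitz estimate.} The map $\iota_0|_{\Gamma^\circ}$ is a smooth proper embedding in $\Int M$. So there are $\phi_1,\dots,\phi_k\in C_c^\infty(\Int M)$ which vanish on $\iota_0(\Gamma)$ and near $\iota_0(\bar B)$, and whose derivatives in the fibre direction along $\graph u_0$ are $f_1,\dots,f_k$. For $b\in\RR^k$ let $g_b=e^{2b\cdot\phi/n}g$.

We assert that the following holds for some $\eps>0$. If $g$ is within $\eps$ of $g_0$, if $|b|,|b'|\leq\eps$, and if $(u,p)$ and $(u',p')$ are $\eps$-solutions for $g_b$ and $g_{b'}$, then
\begin{equation}\label{Lip}
|b-b'|\leq\eps^{-1}|\pi\ell(u-u')|.
\end{equation}
Suppose not, and take counterexamples with $\eps=1/j$. Put $w=u-u'$ and $\sigma=\|w\|_{L^2}+|b-b'|>0$. Integrating along the segment from $(u',b')$ to $(u,b)$, we get
\[
\langle J'_{g_b}(u)-J'_{g_{b'}}(u'),\zeta\rangle=Q_j(w,\zeta)+(b-b')\cdot\ell_j(\zeta).
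\]
Here the coefficients of $Q_j$, and of the first order linear form $\ell_j$, converge uniformly to those of $Q$ and $\ell$. For $\zeta=w$ the left side is nonpositive, because $w\leq0$ on $\{u=\psi\}$ and $w\geq0$ on $\{u'=\psi\}$. So $w/\sigma$ is bounded in $H^1$. A subsequence of $(w,b-b')/\sigma$ converges weakly to a pair $(\varphi,\beta)\neq0$, which satisfies (a), (b) and $\pi\ell(\varphi)=0$.

To prove (c), note that the functions $J'_{g_b}(u)$ are uniformly bounded and converge to $J'_{g_0}(u_0)$ as distributions. Hence $\int_{C_0\cap\{u=\psi\}}\mu_{g_0}\to\int_{C_0}\mu_{g_0}$. Since $\mu_{g_0}>0$ a.e. on $C_0$, the measure of $C_0\setminus\{u=\psi\}$ tends to $0$. The same holds for $u'$, and (c) follows.

To prove (d), note that $u$ and $u'$ solve the same minimal surface equation in $B$. So $w/\sigma\to\varphi$ locally uniformly there. Finally $w(p)\leq0\leq w(p')$, and $p,p'\to p_0$.

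This contradicts the claim, so \eqref{Lip} holds. For $g\in\mathcal G_\eps$, the set $\{b:|b|\leq\eps,\ g_b\in\mathcal G_\eps\}$ is therefore a Lipschitz image of a subset of $\RR^{k-1}$. It is null in $\RR^k$, so $g$ is not an interior point of $\mathcal G_\eps$.
\end{proof}

\begin{Cor}\label{Emb}
Let $2\leq n\leq6$, and let $g$ satisfy (G1), (G2) and admit no tangency. Let $V$ be as in theorem \ref{Reg} and satisfy \eqref{S}. Then $\spt V$ is a closed embedded $C^{1,1}$ hypersurface, and each component that meets $\partial M$ has multiplicity one.
\end{Cor}

\begin{proof}
Consider a point of $\partial M$ with $q\geq2$ sheets. By corollary \ref{Sheets}, $u_2=\dots=u_q$ is minimal. The set $\{u_1=u_2>0\}$ is closed in $\{u_2>0\}$, and it is open by the strong maximum principle. By (G2), near the point either $u_1\equiv u_2$, or $u_1<u_2$ on the dense set $\{u_2>0\}$.

It follows that the distinct germs of sheets of $V$, at all points of $\spt V$, form a closed manifold $\Gamma$. It carries a $C^{1,1}$ immersion into $M$ which is injective over $\Int M$, and the multiplicity of a germ is locally constant on $\Gamma$. If $q\geq2$ at some point of $\partial M$, the germ of $\graph u_2$ there is a tangency, by \eqref{FV}. So $q=1$ at every point of $\spt V\cap\partial M$.
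\end{proof}

\section{Multiplicity one}\label{Mult}

This section proves theorem \ref{T3}. Let $g$ be as in corollary \ref{Emb} and also bumpy, meaning that no closed immersed minimal hypersurface has a nontrivial Jacobi field. By section \ref{Gen} and \cite{White91,White17}, these metrics form a residual set.

By \cite{Sharp}, there are only finitely many closed connected embedded minimal hypersurfaces $\Sigma\subset\Int M$ with area at most $L$ and index at most $m$. For each of them, let $\varphi_\Sigma>0$ be a first eigenfunction of the scalar operator $\mathcal J=-\Delta-|A|^2-\mathrm{Ric}(\nu_\Sigma,\nu_\Sigma)$. Its eigenvalue is nonzero, as one sees on the two-sided cover. Each $\Sigma$ has a point lying on none of the others. So we can choose $h_0\in C_c^\infty(\Int M)$ such that, for every such $\Sigma$,
\begin{equation}\label{h0}
\int_\Sigma h_0\varphi_\Sigma=0,\qquad h_0|_\Sigma\not\equiv0.
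\end{equation}
This choice is taken from \cite{WZ}. It is used only in step 5, which follows Zhou's argument \cite{Zhou}.

\medskip
\noindent\textbf{Step 1: the penalization.} Let $\{E_{j,x}\}$ be a minimizing sequence from lemma \ref{Sets}. Fix a large $j$ and put $\eps=1/j$. Constants $C,c,K$ below are independent of $j$. Write $s=\dist(\cdot,M)$, so that $s=-t$ in the outer collar.

Choose $a\in C^\infty(\partial M)$ with $H_+<a<H_++\eps$. Then choose $\delta\in(0,\eps)$ so that $\delta\|a\|_{C^1}\leq\eps$ and $H<a$ on $\{|t|\leq3\delta\}$. Let $\omega=\omega(s)\in[0,1]$ be smooth, supported in $(0,3\delta)$, nondecreasing on $(0,\delta)$, and equal to $1$ on $[\delta,2\delta]$. Let $K=2\sup_{|t|\leq r_0}|H|+3$. Choose a smooth nondecreasing $f=f(s)$, constant for $s\geq r_0$, with
\begin{gather*}
f=0\ \text{ for }s\leq\delta,\qquad f\leq1\ \text{ for }s\leq3\delta,\qquad e^{nf}\geq1/\eps\ \text{ for }s\geq4\delta,\\
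nf'\geq K\ \text{ on }[2\delta,r_0/2],\qquad nf'\leq K\ \text{ for }s\geq r_0/4.
\end{gather*}
In each component of $O_\pm$, fix a nonnegative bump function of integral $1$ supported in $\{s>r_0\}$. Let $\rho$ be the sum of these functions, taken with the sign $\pm$ on $O_\pm$. Put
\[
h=\pm e^{nf}\omega a+\eps h_0+h',\qquad
\cA_\tau(\Omega)=\int_{\partial^*\Omega}e^{nf}\,d\scH^n-\int_\Omega(h+\tau\rho),
\]
where the sign is again $\pm$ on $O_\pm$, and integrals refer to $g$. Then $\cA_\tau$ is the functional $\cA^{\hat h_\tau}$ for the metric $\hat g=e^{2f}g$ and the function $\hat h_\tau=e^{-(n+1)f}(h+\tau\rho)$.

We choose $h'$ so that $\hat h_0\in\mathcal S(\hat g)$, $\|h'\|_{C^j}\leq\eps^2$, and $H+\sup|h'|<a$ on $\{|t|\leq3\delta\}$. By openness, $\hat h_\tau\in\mathcal S(\hat g)$ for all $\tau$ in some interval $(0,\tau_0)$ with $\tau_0\leq\eps$. Note that $\int|h+\tau\rho|\leq C\eps$. Critical boundaries, with outer normal $\nu_\Omega$, satisfy
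\begin{equation}\label{EL}
H_{\partial\Omega}+n\,\partial_{\nu_\Omega}f=e^{-nf}(h+\tau\rho).
\end{equation}

\medskip
\noindent\textbf{Step 2: the width.} Let $W(\tau)$ be the min-max value of $\cA_\tau$ over the $(X,Z)$-class of $\{E_{j,x}\}_x$. Since $f=0$ on $M$, we have $W(\tau)\leq L+o(1)$ as $j\to\infty$.

The sets $E$ of a nearly optimal family have $\hat g$-perimeter at most $L+1$. So their $g$-perimeter in $\{s>4\delta\}$ is at most $(L+1)\eps$. By the relative isoperimetric inequality, $E$ either fills or avoids each component of the obstacle, up to volume $C\eps$. The alternative that holds is the same throughout the connected space $X$, and it is known on $Z$. Therefore
\begin{equation}\label{defect}
|D(E)|\leq C\eps.
\end{equation}
Take one nearly optimal family for each $j$, sufficiently close to $E_{j,x}$ on $Z$. By lemma \ref{Trunc} and $(*)$, their truncations form a sequence in $\Pi$ with masses at most $W(\tau)+o(1)$. Hence $W(\tau)=L+o(1)$, uniformly in $\tau$.

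For large $j$, theorem \ref{Z1} now applies. If $\int(h+\tau\rho)<0$, we apply it to the complements and to $-\hat h_\tau$, which changes the functional by a constant of size $O(\eps)$. We obtain a critical boundary $\Sigma_\tau=\partial\Omega_\tau$ of weak index at most $m$, with $\cA_\tau(\Omega_\tau)=W(\tau)$. Its $\hat g$-area is $L+o(1)$.

\medskip
\noindent\textbf{Step 3: confinement.} By \eqref{EL}, $\Sigma_\tau$ has bounded $g$-mean curvature in $\{s>r_0/4\}$. If it met $\{s\geq r_0/2\}$, the monotonicity formula would give it $\hat g$-area at least $c/\eps$. So it does not.

If $\Sigma_\tau$ enters a component of the obstacle, consider a deepest point $(y,-s)$ there and the deepest sheet through it. Comparing this sheet with the level set of $t$, and using \eqref{EL}, we find
\begin{equation}\label{deep}
nf'(s)+\varsigma\, e^{-nf}h\leq H(y,-s).
\end{equation}
Here $\varsigma=1$ if $\Omega_\tau$ contains the part of the component below this depth, and $\varsigma=-1$ if it misses that part. By the choice of $K$, we get $s<2\delta$. Thus $\Omega_\tau$ contains or misses each component of $\{s\geq2\delta\}$. Let $d$ be the number of these components that lie in $D(\Omega_\tau)$.

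We claim that $d=0$ for almost every $\tau$. Let $q_+$ be the number of components of $O_+$. For every set $E$,
\[
\cA_\tau(E)+\tau q_+=\cA_0(E)+\tau\int_{D(E)}|\rho|.
\]
By \eqref{defect}, $\tilde W(\tau):=W(\tau)+\tau q_+$ is $\frac12$-Lipschitz when $j$ is large. Since $\Sigma_\tau$ avoids $\spt\rho$, the number $\tilde W(\tau)-d\tau=\cA_0(\Omega_\tau)$ is the value of $\cA_0$ at a smooth critical boundary.

Such values form a null set. Indeed, near each smooth critical immersion, the Lyapunov--Schmidt reduction identifies them, up to countably many additive constants, with critical values of a smooth function of finitely many variables. Sard's theorem applies to this function, and countably many such neighborhoods suffice. For each integer $d\geq1$, the function $\tilde W(\tau)-d\tau$ is bi-Lipschitz, so the claim follows.

Fix $\tau$ with $d=0$, and write $\Omega_j$, $\Sigma_j$, $h_j$ for $\Omega_\tau$, $\Sigma_\tau$, $h$. Now $\varsigma=\pm1$ on $O_\pm$. If $s\in[\delta,2\delta]$, then \eqref{deep} gives $a-|h'|\leq H$, which is false. Hence $\Sigma_j$ and $D(\Omega_j)$ lie in $\{s<\delta\}$. There $\hat g=g$, and $\Sigma_j$ has mean curvature $h_j=\pm\omega a+o(1)$, which is uniformly bounded.

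\medskip
\noindent\textbf{Step 4: the limit.} By \cite{Allard}, a subsequence of $|\Sigma_j|$ converges to an integral varifold $V$ of mass $L$ supported in $M$. For a smooth vector field $\xi$, the divergence theorem on $D(\Omega_j)$ gives
\[
\delta|\Sigma_j|(\xi)=-\int_{D(\Omega_j)}\dv(\omega a\xi)+o(1)=\int_{D(\Omega_j)}\omega'(s)\,a\,\langle\xi,\nu\rangle+o(1).
\]
In the last step we used $|D(\Omega_j)|\leq C\delta$ and $\delta\|a\|_{C^1}\leq\eps$. On $(0,\delta)$ the function $\omega'$ is nonnegative and has integral $1$. So if $\langle\xi,\nu\rangle\geq0$ on $\partial M$, then
\[
0\leq\delta V(\xi)\leq\int_{\partial M}H_+\langle\xi,\nu\rangle.
\]
Thus $V$ is constrained stationary and satisfies \eqref{S'}.

In $\Int M$ we have $h_j/\eps\to h_0$ smoothly. By theorem \ref{Z2}, $V$ is a smooth minimal hypersurface there. The second variations along vector fields supported in $\Int M$ converge, so $\ind(V)\leq m$. In particular $V$ cannot be unstable in $m+1$ disjoint annuli, and theorem \ref{Reg} applies. By corollary \ref{Emb}, $\spt V$ is embedded, and every component meeting $\partial M$ has multiplicity one.

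\medskip
\noindent\textbf{Step 5: the remaining components.} Suppose that a component $\Sigma\subset\Int M$ has multiplicity $q\geq2$. It satisfies \eqref{h0}. If $\Sigma$ is one-sided, we pass to the double cover of a tubular neighborhood. By the monotonicity formula, $\Sigma_j\to\Sigma$ in Hausdorff distance in this neighborhood.

Away from a finite set $\mathcal Y$, $\Sigma_j$ consists of graphs $u_j^1\leq\dots\leq u_j^q$ over $\Sigma$ which tend to $0$ locally smoothly. Let $\scM$ be the mean curvature operator for such graphs; its linearization at $0$ is $\mathcal J$. Since $\Sigma_j$ is a boundary, $\scM u_j^i=\pm h_j$ with signs alternating in $i$.

Fix $y_0\in\Sigma\setminus\mathcal Y$, and put $w_j=u_j^q-u_j^1$ and $\sigma_j=w_j(y_0)+\eps$. By Harnack's inequality and interior estimates, a subsequence of $w_j/\sigma_j$ converges locally smoothly on $\Sigma\setminus\mathcal Y$. The limit $\varphi\geq0$ satisfies $\mathcal J\varphi=c'h_0$ for some constant $c'$.

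We show that $\varphi$ is bounded. Take a small disc $B$ about a point of $\mathcal Y$, and a smooth $\beta\geq1$ on $\bar B$ with $\mathcal J\beta\geq2$. By the implicit function theorem, there is $v_j$ with $\scM v_j=0$ in $B$, $v_j=u_j^1$ on $\partial B$, and $v_j\to0$ in $C^2(\bar B)$. There is $\gamma_0>0$ such that $\pm\scM(v_j\pm\gamma\beta)\geq\gamma$ for $0\leq\gamma\leq\gamma_0$ and large $j$. Over $\bar B$, $\Sigma_j$ lies between the graphs of $v_j\pm\gamma_0\beta$. Decrease $\gamma$ until one of the two graphs touches $\Sigma_j$. Contact over $\partial B$ gives $\gamma\leq\sup_{\partial B}w_j$, and interior contact gives $\gamma\leq C\eps$. Hence $w_j\leq C\sigma_j$ wherever it is defined in $B$.

So $\varphi$ extends smoothly across $\mathcal Y$. Testing its equation with $\varphi_\Sigma$ and using \eqref{h0}, we get $\int\varphi\varphi_\Sigma=0$. Therefore $\varphi\equiv0$, which means that $w_j=o(\eps)$ locally uniformly on $\Sigma\setminus\mathcal Y$. Then also $(u_j^2-u_j^1)/\eps\to0$. But the first two sheets carry opposite signs, so the limit of this quotient solves $\mathcal J\tilde\varphi=\pm2h_0$. This contradicts $h_0|_\Sigma\not\equiv0$.

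\medskip
We conclude that $V=|\Gamma|$ for a closed embedded $C^{1,1}$ hypersurface $\Gamma$. By Allard's regularity theorem \cite{Allard}, $\Sigma_j$ is a single graph near each point of $\Gamma$ for large $j$. So $\Gamma=\partial\Omega$ for a subsequential limit $\Omega$ of $\Omega_j$, and $\Omega$ is admissible because $|D(\Omega_j)|\to0$. Properties (1)--(3) follow from step 4 and \eqref{FV}. This proves theorem \ref{T3}. \qed

\appendix

\section{$C^1$ sheets are $C^{1,1}$}

\begin{Lem}\label{App}
Let $u\geq0$ be a $C^1$ function on an open subset of $\partial M$ which is a smooth solution of \eqref{MSE} on $\{u>0\}$. Then $u\in C^{1,1}_{loc}$.
\end{Lem}

The translation argument in step 1 is borrowed from the Rad\'o type theorem of Juutinen--Lindqvist \cite{JL}.

\begin{proof}
We work in a small coordinate ball about a zero of $u$. The coefficients $A^{ij}(y)=a^{ij}(y,u,Du)$ are continuous and uniformly elliptic, and $|b(y,u,Du)|\leq C_0$. Note that $Du=0$ on $\{u=0\}$.

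\medskip
\noindent\textbf{Step 1.} We show that $|A^{ij}D_{ij}u|\leq C_0$ in the viscosity sense. Only points $y_0$ with $u(y_0)=0$ need to be checked. A paraboloid touching $u$ from above at $y_0$ is nonnegative near $y_0$, so its Hessian is nonnegative.

Suppose that a paraboloid $\phi$ touches $u$ from below at $y_0$ and $A^{ij}(y_0)D_{ij}\phi>C_0$. Subtracting a small multiple of $|y-y_0|^2$, we may assume that the touching is strict and that $D^2\phi$ is invertible. Then $y_0$ is the only critical point of $\phi$. Let $e$ be an eigenvector of $D^2\phi$ with positive eigenvalue. For small $\tau>0$, the function $u(y)-\phi(y+\tau e)$ attains its minimum over a fixed small ball at an interior point $y_\tau$, and $y_\tau\to y_0$ as $\tau\to0$. The minimum is at most $-\phi(y_0+\tau e)<0$.

If $u(y_\tau)=0$, then $D\phi(y_\tau+\tau e)=Du(y_\tau)=0$. This gives $y_\tau+\tau e=y_0$, so the minimum would be $0$. Hence $u(y_\tau)>0$, and the equation gives $A^{ij}(y_\tau)D_{ij}\phi\leq C_0$. Letting $\tau\to0$, we reach a contradiction.

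\medskip
\noindent\textbf{Step 2.} By the Harnack inequality for viscosity solutions \cite[theorem 4.3]{CC}, $u\leq Cr^2$ on $B_r(y_0)$ whenever $u(y_0)=0$ and $r$ is small. Let $u(y)>0$ and $d=\dist(y,\{u=0\})$. In $B_d(y)$, $u$ solves \eqref{MSE} and $0<u\leq Cd^2$. The interior H\"older estimate for the gradient \cite[theorem 13.6]{GT} bounds the coefficients in a scale invariant $C^\alpha$ norm on $B_{d/2}(y)$. Schauder estimates then give
\[
|Du(y)|\leq Cd,\qquad|D^2u(y)|\leq C.
\]
To compare $Du$ at two points, use the second bound if the segment between them avoids $\{u=0\}$, and the first bound otherwise. It follows that $Du$ is locally Lipschitz.
\end{proof}

\end{document}
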